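\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[On interacting higher gauge fields]{On interacting higher gauge fields, flux algebras and constitutive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders, the local Poincar\'e invariant interactions of $p$-form gauge fields, $1\le p\le n-4$, on Minkowski space of dimension $n\ge5$. The fields may be self-dual or flat, and may be accompanied by scalars and spinors. We assume neither an action, nor closure of the gauge transformations off shell, nor a bound on the number of derivatives. We do assume that the gauge algebra of the $1$-forms is reductive and acts completely reducibly. Every such theory is equivalent to a higher Maxwell system: the electric and magnetic field strengths satisfy polynomial Bianchi identities, given by a minimal Sullivan algebra, and are tied together by a nonlinear constitutive relation. Conversely, every such algebra and every constitutive relation occurs, and the only further consistency condition is the conservation of the Yang--Mills current. As applications we find the general equations of self-dual tensors in six dimensions and of the $C$-field in eleven dimensions, and we identify components of a $3$-connection that cannot propagate.
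\end{abstract}

\maketitle

\section{Introduction}

Differential forms of higher degree serve as gauge potentials throughout string theory and $M$-theory. The best known are the self-dual $2$-form on an M5-brane and the $3$-form of eleven-dimensional supergravity. Higher gauge theory regards them as connections on categorified bundles. One of its main aims has been to find an analogue of the Yang--Mills equations for these connections, above all a nonabelian self-duality equation in six dimensions (cf. \cite{SW} \cite{SaS}).

The kinematics is well developed. For a differential $2$-crossed module $\mathfrak l\xrightarrow{\delta}\mathfrak h\xrightarrow{\alpha}\mathfrak g$, a $3$-connection is a triple $(A,B,C)$ of forms of degrees $1,2,3$ \cite{MP}. Wang \cite{Wa} derived its gauge transformations, which were also found in \cite{SW}, and showed that the last of the three forms
\begin{equation}\label{eq:wang}
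dA+A\wedge A-\alpha(B),\quad dB+A\wedge^{\rhd}B-\delta(C),\quad dC+A\wedge^{\rhd}C+B\wedge^{\{,\}}B
\end{equation}
is covariant when the first two, the fake curvatures, vanish. This constraint can sometimes be avoided by modifying the curvatures \cite{SaS} \cite{GST} \cite{LW}. These constructions do not tell us which \emph{field equations} are possible. In a dynamical theory the gauge transformations have to close only on solutions, they may involve the metric and any number of derivatives, and the equations need not come from an action. In this paper we allow all of this and find the general form of the equations.

We start from free fields on Minkowski space $\R^n$, $n\ge 5$. Let $\Phi=\Phi^2\oplus\dots\oplus\Phi^{n-3}$ be a finite-dimensional graded vector space. Let $\tau:\Phi^q\to\Phi^{n-q}$, $q\ge3$, be linear maps such that $\tau^2$ is the sign $**$ of the Hodge star on $q$-forms. The \emph{fluxes} are $q$-forms $f^u$ depending linearly on $u\in\Phi^q$. The \emph{matter} $\chi$ consists of finitely many scalars and spinors, with Klein--Gordon or Dirac operator $\mathscr D$. The free equations are
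\begin{equation}\label{eq:free}
df^u=0,\qquad *f^u=f^{\tau u}\ \ (u\in\Phi^{\ge3}),\qquad d{*f^v}=0\ \ (v\in\Phi^2),\qquad \mathscr D\chi=0 .
\end{equation}
They describe any collection of Maxwell $p$-forms with $1\le p\le n-4$ and of self-dual or anti-self-dual forms. The \emph{potentials} are $p$-forms $A^w$ indexed by a finite-dimensional graded space $W=W^1\oplus\dots\oplus W^{n-3}$. They satisfy $dA^w=f^{\sigma w}$, where $\sigma:W\to\Phi$ is a linear map of degree one. Those with $\sigma w=0$ are flat.

An \emph{interacting theory} is a local, Poincar\'e invariant, formal deformation of these equations and of their gauge symmetries (cf. \S\ref{sub:theories}). It determines a Lie algebra $\kk=(W^1)^*$ and a representation $\rho$ of $\kk$ on the free fields. We assume throughout:

\smallskip
(R) \emph{$\kk$ is reductive, and $\rho$ is induced by completely reducible representations on $\Phi$ and on the components of $\chi$, compatible with $\tau$ and $\mathscr D$.}
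\smallskip

This covers compact gauge algebras acting on the multiplets by orthogonal matrices. It is no condition at all if $W^1=0$.

Let $\theta^a$ be a basis of $W^1$ and $c_{ab}^e$ the structure constants of $\kk$. A \emph{structure algebra} is the free graded commutative algebra $S(W\oplus\Phi)$ with a differential $Q$ whose linear part is $\sigma$, such that
\begin{equation}\label{eq:Q}
Q\theta^e=-\tfrac12c^e_{ab}\theta^a\theta^b+\sigma\theta^e,\qquad Qu=\theta^a\rho_au+Pu,\qquad Pu\in S^{\ge2}(\Phi),
\end{equation}
for $u\in\Phi$. We will see that $P^2=0$. So $(S(\Phi),P)$ is a minimal Sullivan algebra, which we call the \emph{flux algebra}. With $\nabla=d-A^{\theta^a}\rho_a$, a \emph{higher Maxwell system} is a system of equations
\begin{equation}\label{eq:system}
\begin{aligned}
dA^w&=(Qw)(A,\phi)&&(w\in W),\\
\nabla\phi^u&=(Pu)(\phi)&&(u\in\Phi),\\
*\phi^u&=\phi^{\tau u}+K^u&&(u\in\Phi^{\ge3}),\\
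\nabla{*\phi^v}&=J^v&&(v\in\Phi^2),\\
\mathscr D_\nabla\chi&=U .
\end{aligned}
\end{equation}
The polynomials in the first two lines are evaluated with the wedge product. The terms $K$, $J$, $U$ are covariant formal power series, without constant or linear terms, in $\phi$, $\chi$ and their covariant derivatives, and $*K^u+K^{\tau u}=0$. The third line is the \emph{constitutive relation}, and $J$ is the Yang--Mills current.

\begin{thm}\label{thm:A}
Every interacting theory satisfying {\rm(R)} is equivalent to a higher Maxwell system \eqref{eq:system}.
\end{thm}

\begin{thm}\label{thm:B}
For any structure algebra satisfying {\rm(R)} and any $K$, $J$, $U$, the system \eqref{eq:system} is an interacting theory if and only if $J$ is covariantly conserved by virtue of the equations. In particular, this is always so if $J=0$, and there is no condition if $\Phi^2=0$.
\end{thm}

The terms in Theorem \ref{thm:B} are made precise in \S\ref{sub:systems}. When $W^1=0$ we also show that the flux algebra is an invariant of the theory. Thus the nonabelian structure that higher gauge fields can carry is described by rational homotopy types. Matter and higher derivatives never enter their Bianchi identities, and their fluxes are never charged under a propagating vector field.

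In section 2 we compute the closed gauge invariant forms of the free theory, and show that it has no nonlinear symmetries. Section 3 contains the definitions. In section 4 we prove Theorem \ref{thm:A} by constructing in turn the covariant derivative, the fluxes, the potentials and the constitutive relation. Theorem \ref{thm:B} is proved in section 5. In section 6 we apply the results to self-dual tensors, to the $C$-field and to $3$-connections.

The closest earlier work concerns deformations of actions. After Teitelboim's no-go theorem \cite{Te}, Henneaux and Knaepen \cite{HK} found all first order Lagrangian vertices for free $p$-forms, by the BRST method of \cite{BH}, and completed several families of them to all orders. Bekaert, Henneaux and Sevrin \cite{BHS} found the first order deformations of the action of a pure system of chiral forms, and excluded nonabelian ones. Those results do not need Lorentz invariance, while ours do. On the other hand, ours hold to all orders, do not use an action, and treat chiral forms together with Yang--Mills fields and matter. A general method for non-Lagrangian deformations is given in \cite{KLS}.

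Equations of the shape \eqref{eq:system} are not new. They appear in the doubled formulation of supergravity \cite{CJLP}, and Pulmann, \v Severa and Valach \cite{PSV} constructed Lagrangian theories of this kind from boundary conditions of topological theories. Sati and Schreiber \cite{SS24} \cite{SS26} take polynomial Bianchi identities with a duality constraint as the definition of equations of higher Maxwell type, and base flux quantization on it. What we add is that there are no other theories, together with the exact consistency condition. Our main tool, Proposition \ref{prop:poincare} (1)--(3), is essentially the computation of the invariant characteristic cohomology by Henneaux, Knaepen and Schomblond \cite{HKS} (see also \cite{Ve}). We include a short proof which covers self-dual fields and matter.

All our statements are local and perturbative, and gravity is not included.

\section{Free fields and invariant differential forms}

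\subsection{Free fields and their jets}
Let $\so$ be the Lorentz algebra, $\Lambda$ the exterior algebra on $dx^0,\dots,dx^{n-1}$, and $R=\R[\partial_0,\dots,\partial_{n-1}]$. We write $\Lambda'$, $R'$, $d'$ for the corresponding objects in the spatial variables $x^1,\dots,x^{n-1}$. For a graded space $V$ put $\widehat S(V)=\prod_kS^k(V)$, the product being taken in each degree. The $\partial_\mu$ act on products as derivations. Spinors are odd; this affects only signs and is suppressed.

Let $M$ be the $R$-module generated by the components of $f^u$ and $\chi$, with the relations \eqref{eq:free}. Its dual is the space of formal power series solutions at the origin. It is a direct sum of finite-dimensional simple $\so$-modules, and under (R) of simple $\so\oplus\kk$-modules. The same then holds for its tensor powers. Hence a solvable linear equation with invariant data has an invariant solution. We refer to this as \emph{averaging}.

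It is convenient to put $\bar\Phi=\Phi\oplus\Phi^{n-2}$, where $\Phi^{n-2}=\tau\Phi^2$ is a copy of $\Phi^2$ and $f^{\tau v}=*f^v$. We extend $\tau$ so that $\tau^2=**$. The flux equations become $df^u=0$ and $*f^u=f^{\tau u}$ for all $u\in\bar\Phi$.

\begin{lem}\label{lem:cauchy}
Let $j^u$, $u\in\bar\Phi$, be closed forms with formal power series coefficients. Restriction to $x^0=0$ is a bijection from the formal solutions of
\[
df^u=j^u,\qquad *f^u=f^{\tau u}
\]
to the families of spatial forms $b^u$ with $d'b^u=j^u|_{x^0=0}$.
\end{lem}

\begin{proof}
Write $f=b+dx^0\wedge e$ and $j=j'+dx^0\wedge j_0$, with spatial forms $b,e,j',j_0$. The star interchanges the two kinds of components, and turns the duality equation for $u$ into that for $\tau u$. So the duality equations are equivalent to their $dx^0$-components, which express $e$ algebraically through $b$. The remaining equations are $\partial_0b=d'e+j_0$ and $d'b=j'$. The first has a unique formal solution for each initial value. Since $dj=0$, this solution satisfies $\partial_0(d'b-j')=0$.
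\end{proof}

Let $Z_q$ be the $R'$-module of jets of a closed spatial $q$-form. The initial data of the matter are unconstrained, so Lemma \ref{lem:cauchy} with $j=0$ gives an isomorphism of $R'$-modules
\begin{equation}\label{eq:M}
M\cong N\oplus\bigoplus_q\bar\Phi^q\otimes Z_q ,
\end{equation}
with $N$ free of finite rank. By the formal Poincar\'e lemma there is an exact sequence
\begin{equation}\label{eq:Z}
0\to Z_q\to E^0_q\to E_q^1\to\dots\to E_q^{q-1}\to\R\to0,
\end{equation}
where $E^j_q$ is the free $R'$-module of jets of a spatial $(q-1-j)$-form. Note also that $M$ is annihilated by a nonzero polynomial in the wave operator $\Box$.

\subsection{Closed forms and nonlinear symmetries}
Put
\[
\cF_k=\Lambda\otimes S^k(M),\qquad \cF=\prod_{k\ge0}\cF_k,\qquad d=dx^\mu\partial_\mu .
\]
These are the gauge invariant forms of the free theory, modulo the field equations. An upper index denotes the form degree. Each $f^u$ is a closed Lorentz invariant element of $\cF_1$, so a polynomial $z\in S^k(\Phi)$ gives a closed form $z(f)\in\cF_k$.

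\begin{prop}\label{prop:poincare}
Let $k\ge1$.

{\rm(1)} $H^0(\cF_k)=H^1(\cF_k)=0$.

{\rm(2)} The map $S^k(\Phi)^i\to H^i(\cF_k)$, $z\mapsto[z(f)]$, is injective for $i\le n-1$.

{\rm(3)} Its image consists of all Lorentz invariant classes if $i\le n-3$, and also if $i=n-2$ and $k\ge2$.

{\rm(4)} If $k\ge2$, every $R$-linear map $M\to S^k(M)$ is zero.
\end{prop}

\begin{proof}
By \eqref{eq:M} and \eqref{eq:Z}, there is a quasi-isomorphism $M\to E$ to a complex of $R'$-modules in nonnegative degrees. The complex $E$ is the direct sum, as a module, of a free module and of the subcomplex $\bar\Phi$, on which the derivatives act by zero.

A tensor product with a free factor is free for the diagonal action of $R'$. So the terms of $S^k(E)/S^k(\bar\Phi)$ are projective. The complex $(\Lambda'\otimes R',d')$ is exact below degree $n-1$. Therefore the cone of
\[
\Lambda'\otimes S^k(\bar\Phi)\to\Lambda'\otimes S^k(E)
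\]
is exact in degrees $\le n-2$. The map $\Lambda'\otimes S^k(M)\to\Lambda'\otimes S^k(E)$ is a quasi-isomorphism. Descending through \eqref{eq:Z}, we see that the spatial part $b^u$ of $f^u$ is cohomologous to $\pm u$ in $\Lambda'\otimes E$, and hence products of the $b^u$ are cohomologous to the corresponding products of the $\pm u$. It follows that the cone of
\begin{equation}\label{eq:spatial}
\Lambda'\otimes S^k(\bar\Phi)\to\Lambda'\otimes S^k(M),\qquad u\mapsto b^u,
\end{equation}
is exact in degrees $\le n-2$.

Now consider $\Lambda\otimes S^k(\bar\Phi)\to\cF_k$, $u\mapsto f^u$. It induces \eqref{eq:spatial} on the subcomplexes of multiples of $dx^0$, with degrees raised by one, and also on the quotients by these subcomplexes. So its cone is exact in degrees $\le n-2$ as well. That is, it is bijective on $H^i$ for $i\le n-2$ and injective on $H^{n-1}$. This gives (1) and (2). It also gives (3), since $\Lambda^j$ has no Lorentz invariants for $0<j<n$, and a product containing a factor from $\Phi^{n-2}$ has degree at least $n$.

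For (4), let $g\ne0$ be a polynomial with $g(\Box)M=0$. It suffices to show that $g(\Box)$ is injective on $M^{\otimes k}$. Write $p_i$ for the vector of spatial derivatives and $t_i$ for the time derivative, acting on the $i$-th factor. By \eqref{eq:M} and \eqref{eq:Z}, $M$ is a finitely generated submodule of a free $R'$-module. So $M^{\otimes k}$ embeds in its localization, a finite-dimensional space over the field $\R(p_1,\dots,p_k)$, on which the $t_i$ act as commuting linear maps.

Since $g(p_i^2-t_i^2)=0$, the eigenvalues of $t_i$ are algebraic over the subfield $\R(p_1^2,\dots,p_k^2)$. For $k\ge2$ the element $(p_1+\dots+p_k)^2$ is transcendental over this subfield. Hence no eigenvalue of $\Box=(\sum p_i)^2-(\sum t_i)^2$ is a root of $g$.
\end{proof}

\section{The interacting theories and the higher Maxwell systems}

\subsection{Interacting theories}\label{sub:theories}
Let $\so$ act trivially on $W$, and put
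\[
\cR=S(W)\otimes\cF ,
\]
graded by the degree in $W$ plus the form degree. The \emph{order} of a monomial is its polynomial degree in $W\oplus M$, and its \emph{weight} is its polynomial degree in $M$. In each degree the two filtrations define the same topology. Let $D_1$ be the derivation with
\[
D_1dx^\mu=0,\qquad D_1m=dx^\mu\partial_\mu m\quad(m\in M),\qquad D_1w=f^{\sigma w}\quad(w\in W).
\]
An \emph{interacting theory} is a continuous Lorentz invariant derivation $D$ of $\cR$ of degree one, such that $D^2=0$, $D\,dx^\mu=0$, and $D-D_1$ raises the order. Two theories are \emph{equivalent} if they are conjugate by a Lorentz invariant automorphism of $\cR$ which fixes $\Lambda$ and preserves the order filtration.

This is the unfolded form of a field theory \cite{Va}. A solution is a homomorphism of differential $\Lambda$-algebras from $(\cR,D)$ to the forms on $\R^n$, understood as a formal series in a coupling constant. It assigns a potential $A^w$ to each $w$, and a function to each of the quantities $m$ that the field equations leave free at a point. Gauge transformations are homotopies of solutions.

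Let us recall why this includes the usual presentations \cite{BG}. A local theory in BRST form is given by a graded free $R$-module $\mathcal Y$ of finite rank, the jets of the fields, ghosts and antifields, and by a Poincar\'e invariant differential $s$ on $\widehat S(\mathcal Y)$ without constant term. The antifields encode the field equations and their identities. No action and no off-shell closure is presupposed. Let $s_1$ be the linear part of $s$. The theory has our free limit when $H(\mathcal Y,s_1)$ vanishes in negative degrees, is $M$ in degree zero, and is $W$ in positive degrees.

Choose a Lorentz invariant decomposition $\mathcal Y=M\oplus W\oplus C\oplus s_1C$. Then $M$, $W$, $C$ and $(d+s)C$ are coordinates on $\Lambda\otimes\widehat S(\mathcal Y)$. The last two are generalized auxiliary fields, whose elimination is the standard equivalence of local gauge theories. Setting them to zero leaves a differential $D$ on $\cR$. Its linear part on $M$ is $D_1$. Its linear part on $w$ is a closed Lorentz invariant element of $\cF_1$. By Proposition \ref{prop:poincare} (3) this equals some $f^{\sigma w}$ after a shift of $w$, except in the top degree $W^{n-3}$, where we admit only flat potentials.

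A term of weight zero in $Dm$ would have order at most one, so there is none. Hence $D=\sum_{r\ge0}D^{(r)}$, where $D^{(r)}$ raises the weight by $r$. By Lorentz invariance $D^{(0)}$ preserves $S(W)$. This makes $L=W^*$, with $L_{p-1}=(W^p)^*$, a minimal $L_\infty$-algebra, the \emph{gauge algebra} of the theory. In particular
\begin{equation}\label{eq:D0}
D^{(0)}\theta^e=-\tfrac12c^e_{ab}\theta^a\theta^b,\qquad D^{(0)}m=dm+\theta^a\rho_am .
\end{equation}
The equation $(D^{(0)})^2=0$ says that $\kk=L_0$ is a Lie algebra, and that $\rho$ is a representation on $M$ commuting with the $\partial_\mu$. These are the objects in condition (R). From now on \emph{equivariant} refers to $\so\oplus\kk$.

\subsection{Higher Maxwell systems}\label{sub:systems}
Let $Q$ be a structure algebra. The equation $Q^2=0$ implies that $\sigma|_{W^1}$ and $P$ are equivariant, and that $\sigma\theta^a\cdot\rho_au+P^2u=0$ in $S(\Phi)$. The first term is quadratic and the second is at least cubic, so
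\begin{equation}\label{eq:neutral}
\sigma\theta^a\cdot\rho_au=0,\qquad P^2u=0\qquad(u\in\Phi).
\end{equation}
For degree reasons $P\Phi^2=0$. Since $\alpha\wedge*\beta$ is symmetric in $2$-forms $\alpha,\beta$, it follows from \eqref{eq:neutral} that
\begin{equation}\label{eq:FF}
\phi^{\sigma\theta^a}\wedge*\phi^{\rho_av}=0\qquad(v\in\Phi^2)
\end{equation}
for arbitrary forms $\phi$.

Let $Y$ be spanned by the symbols $\nabla_{\mu_1}\cdots\nabla_{\mu_j}y$, where $y$ is a component of $\phi^u$ or $\chi$. No symmetry of the indices is imposed. The algebra $\cP=\widehat S(Y)$ has derivations $\nabla_\mu$ and an action of $\so\oplus\kk$. Put $\nabla=dx^\mu\nabla_\mu$. The terms $K$, $J$, $U$ in \eqref{eq:system} are equivariant, with coefficients of order at least two in $\cP$.

Let $I\subset\cP$ be the smallest closed ideal, stable under the $\nabla_\mu$, that contains the components of the last four equations of \eqref{eq:system} and of the Ricci identities
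\[
\nabla^2z+\phi^{\sigma\theta^a}\rho_az,\qquad z\in Y .
\]
The quotient of $Y$ by the linear parts of the elements of $I$ is $M$. So an equivariant section $M\to Y$ defines a surjection
\begin{equation}\label{eq:kappa}
\kappa:\widehat S(M)\to\cP/I .
\end{equation}
We say that \eqref{eq:system} \emph{is an interacting theory} if $\kappa$ is bijective. This means that no hidden integrability condition reduces the degrees of freedom. In this case we identify $\cF$ with $\Lambda\otimes\cP/I$ and define
\begin{equation}\label{eq:Dsystem}
Dw=(Qw)(W,\phi),\qquad Dy=\theta^a\rho_ay+\nabla y\quad(y\in\cF),
\end{equation}
where $(Qw)(W,\phi)$ is obtained by substituting $\phi^u$ for $u$. The Bianchi identities give $D\phi^u=(Qu)(W,\phi)$, so $D^2w=0$. The Ricci identities give $D^2y=0$. Thus \eqref{eq:Dsystem} is a theory in the sense of \S\ref{sub:theories}, and its solutions are those of \eqref{eq:system}.

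Let $\mm$ denote the ideal of series without constant term, and $\mm I$ the closure of the product. We call $J$ \emph{covariantly conserved by virtue of the equations} if the coefficients of $\nabla J^v$ lie in $\mm I$ for all $v\in\Phi^2$.

\section{The reduction to a higher Maxwell system}

In this section $D$ is an interacting theory satisfying (R).

\subsection{The covariant derivative}

\begin{prop}\label{prop:nabla}
The theory is equivalent to one in which
\begin{equation}\label{eq:cov}
D\theta^e=-\tfrac12c^e_{ab}\theta^a\theta^b+F^{\theta^e},\qquad Dy=\theta^a\rho_ay+\nabla y\quad(y\in\cF).
\end{equation}
Here $F:W^1\to\cF^2$ is an equivariant linear map vanishing on $\ker\sigma$, and $\nabla$ is an equivariant derivation of $\cF$. Moreover $\nabla F=0$ and $\nabla^2=-F^{\theta^a}\rho_a$.
\end{prop}

\begin{proof}
The last two identities are the parts of $D^2\theta=0$ and $D^2y=0$ that do not contain $W$. We obtain \eqref{eq:cov} in three steps.

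(1) We show that $\mathcal A=S(W^1)\otimes\cF$ is stable under $D$. The only term that could prevent this is the component $h(\theta)\in W^2\otimes\cF^0$ of $D\theta$. Suppose $h\ne0$, and let $h_r$ be its part of lowest weight. Then $r\ge1$, by the form of $D_1$.

Consider the component of $D^2\theta$ in $W^2\otimes\cF^1$. One contribution comes from differentiating the coefficients of $h$, and its part of weight $r$ is $dh_r$. The others are products of $h$ with the component of $DW^1$ in $W^1\otimes\cF^1$, or with the component of $DW^2$ in $W^2\otimes\cF^1$. These components have positive weight by Lorentz invariance. Hence $dh_r=0$, which contradicts Proposition \ref{prop:poincare} (1).

(2) For $r\ge1$ let $\mathrm{Der}_r$ be the complex of Lorentz invariant continuous $\Lambda$-linear derivations of $\mathcal A$ that raise the weight by $r$, with differential $[D^{(0)},\cdot\,]$. Let $\cT_r$ consist of those whose values on $W^1$ and $M$ lie in $\cF$. An element of degree $j$ in $\cT_r$ is a pair
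\[
(\alpha,\eta)\in\Hom(W^1,\cF_r^{j+1})^{\so}\oplus\Hom(M,\cF_{r+1}^j)^{\so},
\]
so $j\ge-1$. We have $\mathrm{Der}_r=S(W^1)\otimes\cT_r$. For $\xi\in\cT_r$, formula \eqref{eq:D0} gives
\[
[D^{(0)},\xi]=\partial\xi+\theta^a\,(\rho_a\cdot\xi),\qquad
\partial(\alpha,\eta)=\bigl(d\alpha,\ [d,\eta]\pm\alpha(\theta^a)\rho_a\bigr),
\]
where $\rho_a\cdot\xi$ is the natural action of $\kk$. Thus $\mathrm{Der}_r$ is the Chevalley--Eilenberg complex of $\kk$ with coefficients in the complex $(\cT_r,\partial)$. Call the elements of the subcomplex $\cT_r^{\kk}$ \emph{basic}. Brackets of basic derivations are basic.

The complex $\cT_r^{\kk}$ is exact in degrees $-1$ and $0$. Indeed, in degree $-1$ the equation $d\alpha=0$ gives $\alpha=0$. In degree $0$ it gives $\alpha=d\gamma$ for a unique, hence equivariant, $\gamma$. Both statements follow from Proposition \ref{prop:poincare} (1). After subtracting $\partial(\gamma,0)$ we may assume that $\alpha=0$. Then $\eta:M\to S^{r+1}(M)$ is $R$-linear, and it vanishes by Proposition \ref{prop:poincare} (4).

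For a reductive Lie algebra $\kk$ and a finite-dimensional completely reducible module $E$, the map $H^*(\kk)\otimes E^{\kk}\to H^*(\kk,E)$ is bijective \cite{HS}. This extends to sums and products of such modules, and so it applies to each $\cT_r^j$. Therefore $S(W^1)\otimes\cT_r^{\kk}\to\mathrm{Der}_r$ is a quasi-isomorphism. The quotient $\mathrm{Der}_r/\cT_r^{\kk}$ is then quasi-isomorphic to $S^{\ge1}(W^1)\otimes\cT_r^{\kk}$, and we get
\begin{equation}\label{eq:H1}
H^1(\mathrm{Der}_r/\cT_r^{\kk})=0 .
\end{equation}

Suppose that the restrictions of $D^{(i)}$ to $\mathcal A$ are basic for $0<i<r$. By $D^2=0$,
\[
[D^{(0)},D^{(r)}]=-\tfrac12\sum_{0<i<r}[D^{(i)},D^{(r-i)}]
\]
is basic. By \eqref{eq:H1} there is $\xi\in\mathrm{Der}_r$ of degree zero such that $D^{(r)}-[D^{(0)},\xi]$ is basic. Extend $\xi$ by zero on $W^{\ge2}$ and replace $D$ by $e^{\xi}De^{-\xi}$. This makes $D^{(r)}$ basic and leaves the lower terms unchanged.

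We check that the linear part $D_1$ is preserved. It can change only for $r=1$, when $f^{\sigma}$ is replaced on $W^1$ by $f^\sigma-d\alpha$. Here $\alpha:W^1\to\cF_1^1$ is the part of $\xi$ without $W$. Subtracting a basic derivation from $\xi$, we may assume that $\alpha$ has average zero. Since $f^\sigma-d\alpha$ is equivariant, it equals its average $f^{\bar\sigma}$, where $\bar\sigma$ is the average of $\sigma$. So $f^{\sigma-\bar\sigma}=d\alpha$, and both sides vanish by Proposition \ref{prop:poincare} (2).

The successive conjugations converge, because their weights increase. In the limit $D-D^{(0)}$ is basic on $\mathcal A$, which is \eqref{eq:cov}.

(3) Suppose that $F$ does not vanish on $\ker\sigma$, and let $r\ge2$ be the lowest weight occurring there. This part of $F$ is closed, since $\nabla F=0$. As $S^r(\Phi)^2=0$, Proposition \ref{prop:poincare} (3) and averaging write it as $d\alpha$, with $\alpha:\ker\sigma\to\cF_r^1$ equivariant. Extend $\alpha$ by zero on an invariant complement in $W^1$. Conjugation by the exponential of the basic derivation $(\alpha,0)$ preserves \eqref{eq:cov} and raises $r$. Passing to the limit completes the proof.
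\end{proof}

\subsection{The Bianchi identities}

\begin{prop}\label{prop:flux}
There are equivariant linear maps $\phi:\Phi\to\cF$ and $P:\Phi\to S^{\ge2}(\Phi)$, of degrees $0$ and $1$, such that $\phi^u-f^u$ has weight at least two and
\[
\phi^{\sigma\theta}=F^\theta\quad(\theta\in W^1),\qquad\nabla\phi^u=(Pu)(\phi)\quad(u\in\Phi).
\]
\end{prop}

\begin{proof}
On $\sigma(W^1)$ put $\phi^{\sigma\theta}=F^\theta$ and $P=0$. This is well defined, and has the required properties, by Proposition \ref{prop:nabla}. We then treat an invariant complement of $\sigma(W^1)$ in $\Phi^2$, and afterwards $\Phi^3,\dots,\Phi^{n-3}$ in turn.

Let $u$ have degree $q$. A decomposable polynomial of degree $q+1$ involves only generators of degree less than $q$, which have been treated already. Start with $\phi^u=f^u$ and $Pu=0$. Suppose that equivariant choices have been made for which
\[
e=\nabla\phi^u-(Pu)(\phi)
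\]
has weight at least $r\ge2$ for every such $u$. Applying $\nabla$, we get
\[
\nabla e=z(\phi),\qquad z=-\sigma\theta^a\cdot\rho_au-P(Pu)\in S(\Phi)^{q+2},
\]
where $P$ is extended as a derivation. Suppose that $z\neq0$ and that its part $z_j$ of lowest polynomial degree has $j\le r$. Comparison of the terms of weight $j$ shows that $z_j(f)$ is exact. Since $q+2\le n-1$, this contradicts Proposition \ref{prop:poincare} (2). So $z(\phi)$ has weight greater than $r$, and the part $e_r$ of $e$ of weight $r$ is closed.

The form $e_r$ has degree $q+1\le n-2$. By Proposition \ref{prop:poincare} (3) and averaging,
\[
e_r=(P_ru)(f)+d\lambda^u
\]
with equivariant maps $P_r$ into $S^r(\Phi)$ and $\lambda$ into $\cF_r^q$. Replace $P$ by $P+P_r$ and $\phi^u$ by $\phi^u-\lambda^u$. The new error has weight at least $r+1$. The forms $\phi^u$ converge, and $P$ stabilizes because $S^r(\Phi)^{q+1}=0$ for large $r$.
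\end{proof}

\subsection{The potentials}
Let $\pi:S(W\oplus\Phi)\to\cR$ be the algebra homomorphism with $\pi(w)=w$ and $\pi(u)=\phi^u$. Let $\pi_1$ be its leading part, in which $u\mapsto f^u$. By Proposition \ref{prop:poincare} (2), $\pi_1$ and hence $\pi$ are injective in degrees $\le n-1$. Define $Q$ on $W^1$ and $\Phi$ by \eqref{eq:Q}. We have shown that $D\pi=\pi Q$ on these generators.

\begin{prop}\label{prop:pot}
After a change of the generators $W^{\ge2}$ by terms of order at least two, $Q$ extends to a structure algebra such that $D\pi=\pi Q$.
\end{prop}

\begin{proof}
For $r\ge2$ let $\mathcal B_r$ be the Lorentz invariant part of $\cR$ of order $r$, modulo the image of $\pi_1$, with differential $D_1$. We claim that $\mathcal B_r$ is exact in degrees $\le n-2$.

Filter by the polynomial degree in $W$. The graded pieces are $S^j(W)$ tensored with $\cF_k^{\so}/\pi_1S^k(\Phi)$, where $j+k=r$, and the differential is $d$. For $k=0$ the second factor vanishes below degree $n$. For $k\ge1$, let $y\in\cF_k^{\so}$ have degree $i\le n-2$, with $dy$ in the image of $\pi_1$. Then $dy=0$ by Proposition \ref{prop:poincare} (2). If $j\ge1$ only $i\le n-3$ matters, and if $j=0$ then $k\ge2$. In both cases $y$ is a polynomial in $f$ plus an exact form, by Proposition \ref{prop:poincare} (3). This proves the claim.

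Start with $Qw=\sigma w$ for $w\in W^{\ge2}$, and suppose that $e(w)=Dw-\pi(Qw)$ has order at least $r\ge2$ for all these $w$. The linear part of $Qw$ lies in $\Phi$, where $D\pi=\pi Q$. So $D\pi(Qw)-\pi(Q^2w)$ has order at least $r+1$, and $D^2w=0$ gives
\[
D_1e_r(w)+\pi(Q^2w)\equiv0
\]
modulo terms of order $r+1$. Here $e_r$ is the part of $e$ of order $r$. The element $Q^2w$ has degree at most $n-1$. By the injectivity of $\pi_1$ it has order at least $r$, and so $D_1e_r(w)$ lies in the image of $\pi_1$.

By the claim, $e_r(w)=\pi_1(c)+D_1\lambda$, with $c$ and $\lambda$ of order $r$. Take $w-\lambda$ as a new generator in place of $w$, and add $c$ to $Qw$, for all $w$ in a basis of $W^{\ge2}$. The change of generators alters the terms $\pi(Qw)$ only in orders greater than $r$, and it does not affect $W^1$ or $\cF$. So the new errors have order at least $r+1$.

In the limit $D\pi=\pi Q$, and $Q$ is polynomial for degree reasons. Finally $\pi Q^2=D^2\pi=0$. Since $Q^2$ of each generator has degree at most $n-1$, we get $Q^2=0$.
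\end{proof}

\subsection{The constitutive relation}
We can now prove Theorem \ref{thm:A}. The generators $\chi$ of $M$ are elements of $\cF^0$. Evaluating the symbols of $Y$ on $\phi$, $\chi$ and the derivations $\nabla_\mu$ of Proposition \ref{prop:nabla} gives an equivariant homomorphism
\[
\mathrm{ev}:\cP\to\widehat S(M),
\]
whose linear part is the projection $Y\to M$. Let $\iota:\widehat S(M)\to\cP$ be induced by an equivariant section $M\to Y$. The composite $\mathrm{ev}\circ\iota$ has the identity as its linear part, so it is an automorphism.

The quantities
\[
*\phi^u-\phi^{\tau u},\qquad\nabla{*\phi^v},\qquad\mathscr D_\nabla\chi
\]
are equivariant. They have weight at least two, because their linear parts are the free equations. Define $K^u$, $J^v$ and $U$ by applying $\iota\circ(\mathrm{ev}\circ\iota)^{-1}$ to their coefficients. The identity $*K^u+K^{\tau u}=0$ follows from $\tau^2=**$.

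By this definition and Propositions \ref{prop:nabla} and \ref{prop:flux}, the map $\mathrm{ev}$ annihilates $I$. The automorphism $\mathrm{ev}\circ\iota$ therefore factors through the surjection $\kappa$ of \eqref{eq:kappa}. So $\kappa$ is bijective, and $\mathrm{ev}$ induces an isomorphism $\cP/I\to\widehat S(M)$. By \eqref{eq:cov} and Proposition \ref{prop:pot}, this isomorphism carries the differential \eqref{eq:Dsystem} to $D$. Theorem \ref{thm:A} is proved.

\section{The consistency of the higher Maxwell systems}

\subsection{The conservation of the current}
We use the following form of the usual criterion for flatness.

\begin{lem}\label{lem:flat}
Let $X$ and $V$ be vector spaces, and let $\epsilon:X\to\mm\subset\widehat S(V)$ be a linear map with linear part $\epsilon_1:X\to V$. Let $I$ be the closed ideal generated by $\epsilon(X)$, and $C$ a complement of $\epsilon_1(X)$ in $V$. Then $\widehat S(C)\to\widehat S(V)/I$ is bijective if and only if $\epsilon(\ker\epsilon_1)\subset\mm I$. In that case every element of $I$ of order at least two lies in $\mm I$.
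\end{lem}

\begin{proof}
Let $X'$ be a complement of $\ker\epsilon_1$, and $I'$ the closed ideal generated by $\epsilon(X')$. The spaces $\epsilon(X')$ and $C$ together form a system of coordinates. So the map is bijective if and only if $I=I'$. If $I=I'$, the last assertion is clear in these coordinates, and it implies $\epsilon(\ker\epsilon_1)\subset\mm I$. Conversely, this inclusion implies by iteration that $I$ lies in the closure of $I'+\mm^kI$ for every $k$. Hence $I=I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\kappa$ is bijective. Modulo $I$ we have
\[
\nabla J^v=\nabla^2{*\phi^v}=-\phi^{\sigma\theta^a}\wedge*\phi^{\rho_av}=0
\]
by \eqref{eq:FF}. Since $\nabla J^v$ has order at least two, Lemma \ref{lem:flat} shows that its coefficients lie in $\mm I$.

Conversely, suppose that $J$ is conserved. We pass to ordinary derivatives. Let $Y_A$ be the free $R$-module on the components of $\phi$, of $\chi$ and of a $\kk$-valued $1$-form $A$, with curvature $F_A$. Put $\cP_A=\widehat S(Y_A)$. Writing out the covariant derivatives with $\nabla=d-A^{\theta^a}\rho_a$ defines a homomorphism $\cP\to\cP_A$. Let $I_A$ be the closed ideal generated by all derivatives of the components of
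\[
\begin{gathered}
E_0^\theta=F_A^\theta-\phi^{\sigma\theta},\qquad E_1^u=\nabla\phi^u-(Pu)(\phi),\qquad E_2^u=*\phi^u-\phi^{\tau u}-K^u,\\
E_3^v=\nabla{*\phi^v}-J^v,\qquad E_4=\mathscr D_\nabla\chi-U .
\end{gathered}
\]
Since $\nabla^2=-F_A^{\theta^a}\rho_a$ on covariant expressions, $I$ is mapped into $I_A$.

We first find the relations among the linear parts of the $E_i$. Consider the linearized system with formal power series $j_0,\dots,j_4$ as right hand sides. It is solvable if and only if
\begin{equation}\label{eq:compat}
dj_0^\theta+j_1^{\sigma\theta}=0,\qquad dj_1^u=0,\qquad *j_2^u+j_2^{\tau u}=0,\qquad dj_3^v=0 .
\end{equation}
Necessity is clear. For sufficiency, the third condition allows us to remove $j_2$ by subtracting $\frac12{*^{-1}}j_2^u$ from $\phi^u$ for $u\in\Phi^{\ge3}$. This preserves the other conditions. We then find $\phi$ by Lemma \ref{lem:cauchy} and the spatial Poincar\'e lemma, $A$ by the Poincar\'e lemma, and $\chi$ by solving its evolution equation. By duality, the linear relations among the derivatives of the linearized equations are generated, as an $R$-module, by the four relations \eqref{eq:compat}.

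Each of these relations holds for the full $E_i$ modulo $\mm I_A$. Indeed, $dE_i\equiv\nabla E_i$ modulo $\mm I_A$, and
\[
\begin{aligned}
\nabla E_0^\theta+E_1^{\sigma\theta}&=0,\\
\nabla E_1^u&\equiv-(\sigma\theta^a\cdot\rho_au+P^2u)(\phi)=0,\\
*E_2^u+E_2^{\tau u}&=0,\\
\nabla E_3^v&\equiv-\phi^{\sigma\theta^a}\wedge*\phi^{\rho_av}-\nabla J^v\equiv0 .
\end{aligned}
\]
The first line is the ordinary Bianchi identity. The second uses \eqref{eq:neutral} and the fact that $Pu$ is decomposable. The last uses \eqref{eq:FF} and the conservation of $J$.

The ideal $\mm I_A$ is stable under the $\partial_\mu$, so the hypothesis of Lemma \ref{lem:flat} holds. Thus $\cP_A/I_A\cong\widehat S(M_A)$, where $M_A$ is dual to the space of formal solutions $(A,f,\chi)$ of the linearized system. Every formal solution $(f,\chi)$ of \eqref{eq:free} has a potential $A$, so $M\to M_A$ is injective. The composite
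\[
\widehat S(M)\xrightarrow{\ \kappa\ }\cP/I\longrightarrow\cP_A/I_A\cong\widehat S(M_A)
\]
has this injection as its linear part, and is therefore injective. Hence $\kappa$ is bijective.
\end{proof}

\subsection{The invariance of the flux algebra}

\begin{prop}\label{prop:inv}
If $W^1=0$, equivalent theories have isomorphic flux algebras.
\end{prop}

\begin{proof}
The subalgebra $\cF$ is generated by $\Lambda$ and the elements of degree zero, so every equivalence preserves it. Since $W^1=0$, it is stable under $D$. Thus the differential algebra $(\cF^{\so},D)$ is an invariant of the theory.

The fluxes define a homomorphism $(S(\Phi),P)\to(\cF^{\so},D)$. By Proposition \ref{prop:poincare}, the cone of its associated graded map for the weight filtration is exact in degrees $\le n-3$. By completeness, so is the cone of the homomorphism itself. It is therefore bijective on $H^i$ for $i\le n-3$ and injective on $H^{n-2}$.

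Consequently it extends to a minimal Sullivan model of $\cF^{\so}$ by adding generators of degree at least $n-2$. Minimal models are unique up to isomorphism \cite[\S14]{FHT}, and $S(\Phi)$ is the subalgebra generated by the elements of degree at most $n-3$.
\end{proof}

Every minimal Sullivan algebra on $\Phi$ occurs: take $W=0$ and $J=0$ in Theorem \ref{thm:B}. So for these free fields the possible flux algebras are exactly the simply connected real homotopy types with homotopy groups dual to $\Phi$.

\section{The self-dual tensors, the $C$-field and the $3$-connections}

\subsection{The propagating part of the gauge algebra}
Let $L^{\rm pr}\subset L$ be the annihilator of $\ker\sigma$. The linearized curvature of the potentials takes its values in $L^{\rm pr}$, so we call its elements \emph{propagating}. Since $\sigma$ is equivariant, $L_0^{\rm pr}$ is an ideal of $\kk$. By (R) it has a complementary ideal. By the first line of \eqref{eq:system}, the component of the connection in that ideal is flat.

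\begin{cor}\label{cor:neutral}
In an interacting theory satisfying {\rm(R)}:

{\rm(1)} $L_0^{\rm pr}$ acts trivially on $\Phi^{\ge3}$;

{\rm(2)} $[x,y]=0$ for all $x\in L^{\rm pr}$ and all $y\in L$ of positive degree.
\end{cor}

\begin{proof}
The equivalences used in section 4 do not change $\rho$ or the binary bracket of $L$. So we may work with the structure algebra.

For $u\in\Phi^q$ with $q\ge3$, the first identity in \eqref{eq:neutral} is an identity in $\Phi^2\otimes\Phi^q$. This gives (1).

The bracket of $L$ is dual to the component $b(w)\in S^2(W)$ of $Qw$. By \eqref{eq:Q}, the element $Q\sigma w$ contains no generator from $W^{\ge2}$. So the component of $Q^2w$ in $\Phi\otimes W^{\ge2}$ is obtained by applying $\sigma$ to one factor of $b(w)$ and projecting the other to $W^{\ge2}$. Its vanishing is (2).
\end{proof}

\subsection{Self-dual tensors in six dimensions}
For $n=6$ we have $\Phi=\Phi^2\oplus\Phi^3$, and $P$ is just an equivariant map $\Phi^3\to S^2(\Phi^2)$. Write $H$ for the $3$-form fluxes and $F$ for the $2$-form fluxes.

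\begin{cor}
In six dimensions, every interacting theory satisfying {\rm(R)} is equivalent to one in which
\[
\nabla H^u=\langle F\wedge F\rangle^u,\qquad *H^u=H^{\tau u}+K^u .
\]
Here $\langle\,\cdot\,\rangle$ is an equivariant quadratic form, and $\nabla H$ involves only the flat part of the connection. If $\Phi^2=0$, $W=W^2$ and $\sigma$ is bijective, then for any scalar and spinor matter the theory is equivalent to
\[
H^u=dB^u,\qquad *H^u=H^{\tau u}+K^u,\qquad\mathscr D\chi=U,
\]
where $K$ and $U$ depend on $B$ only through $H$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:A} and Corollary \ref{cor:neutral}. In the second case $S(W\oplus\Phi)$ has no decomposable elements of degree $3$ and $S(\Phi)$ has none of degree $4$. So $Q$ is linear.
\end{proof}

The flat part of the connection can be gauged away locally. So the Green--Schwarz term $\langle F\wedge F\rangle$ is the only nonabelian term that can appear in the Bianchi identity of self-dual tensors, with or without an action.

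\subsection{The $C$-field in eleven dimensions}
Let $n=11$. Let $\Phi$ be spanned by $g_4$ and $g_7=\tau g_4$, and let $W$ be spanned by $c_3$, with $\sigma c_3=g_4$.

\begin{cor}
Every interacting theory of one $3$-form and any scalar and spinor matter in eleven dimensions is equivalent to
\[
G_4=dC,\qquad dG_7=\lambda\,G_4\wedge G_4,\qquad *G_4=G_7+K,\qquad\mathscr D\chi=U,
\]
with a constant $\lambda$. Every choice of $\lambda$, $K$ and $U$ gives a theory. No theory with $\lambda\ne0$ is equivalent to one with $\lambda=0$.
\end{cor}

\begin{proof}
For degree reasons $Qc_3=g_4$, $Pg_4=0$ and $Pg_7=\lambda g_4^2$. Apply Theorems \ref{thm:A} and \ref{thm:B} and Proposition \ref{prop:inv}.
\end{proof}

For $\lambda\ne0$ the flux algebra is the Sullivan model of the $4$-sphere. This is the algebra on which the flux quantization of the $C$-field in \cite{SS24} is based.

\subsection{The $3$-connections}
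A differential $2$-crossed module defines a Lie $3$-algebra, whose Maurer--Cartan equations say that the three forms \eqref{eq:wang} vanish. Its homology is
\[
L_0=\mathfrak g/\alpha(\mathfrak h),\qquad L_1=\ker\alpha/\delta(\mathfrak l),\qquad L_2=\ker\delta .
\]
The brackets with $L_0$ are induced by $\rhd$. The bracket $L_1\times L_1\to L_2$ is, up to sign, the symmetrized Peiffer lifting. Corollary \ref{cor:neutral} (2) now reads as follows.

\begin{cor}
Suppose that the gauge algebra of an interacting theory satisfying {\rm(R)} is quasi-isomorphic to this Lie $3$-algebra. If $x\in L_0$ propagates, then $x$ acts trivially on $L_1$ and $L_2$. If $u\in L_1$ propagates, then $\{u,v\}+\{v,u\}=0$ for all $v\in\ker\alpha$.
\end{cor}

So the fake flatness in \cite{Wa} is not only a feature of the particular formulae used there. The linearized fake curvatures cannot take a value in homology on which the action or the symmetrized Peiffer lifting is nontrivial, whatever local field equations and modified gauge transformations one chooses within our class.

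\section{Discussion}

Theorem \ref{thm:A} shows that the equations of higher Maxwell type in \cite{SS24} \cite{SS26}, with nonlinear constitutive relations allowed, exhaust the perturbative theories of higher gauge fields considered here. It says nothing about theories that have no expansion around the free fields \eqref{eq:free}. In particular it does not exclude the strongly coupled theory of coincident M5-branes.

Three questions are left open. First, we have characterized the admissible currents $J$ by their conservation, but we have not listed them, and we have not decided which systems \eqref{eq:system} come from an action. The construction of \cite{PSV} suggests that the flux algebra must then be symplectic and the constitutive relation variational. Second, condition (R) was used for averaging, and there may be further theories with nonreductive gauge algebras. Third, it would be interesting to include the graviton. One expects the Pontryagin forms to enter the flux algebra in the same way as the invariant polynomials of the Yang--Mills curvature.

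\end{document}
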